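# A Characterization of Markov-Modulated Affine Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all conservative càdlàg Markov processes $(X,Y)$ whose semigroup maps functions $g(x)e^{\langle u,y\rangle}$ to functions of the same form. This is the property that makes Markov-modulated affine processes tractable. The environment $X$ takes values in a Polish space and $Y$ in a closed convex cone. We assume no differentiability in time, no Feller property and no semimartingale property. We prove that these processes correspond bijectively to pairs consisting of the Riccati vector field of an ordinary affine process and a Markov additive process $(X,A)$, subject to one pathwise drift constraint. The constraint is explicit on the canonical state space and on the positive semidefinite matrices. We also derive a transform formula for the whole class.

**Keywords** Markov processes · Affine processes · Markov additive processes · Regime switching · Generalized Riccati equations · Wishart processes

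**Mathematics Subject Classification (2020)** 60J25 · 60J80 · 91B70

## 1 Introduction

Affine processes on the canonical state space $\mathbb R^m_+\times\mathbb R^{n-m}$ have two descriptions. Their Fourier–Laplace transform is exponential-affine in the initial state, and their generator has affine coefficients that obey a list of admissibility conditions. Duffie, Filipović and Schachermayer [9] proved that the descriptions are equivalent, under a regularity assumption that was removed in [13]. A *Markov-modulated affine process* (MMAP) arises when the constant coefficients of an affine process $Y$ are replaced by functions of a Markov process $X$, the environment. For such a pair,

$$
\mathbb E_{x,y}\big[g(X_t)\,e^{\langle u,Y_t\rangle}\big]=\varphi(t,x;u)\,e^{\langle\psi(t,u),y\rangle}, \tag{1.1}
$$

where $\psi$ solves the usual Riccati equations and $\varphi$ depends linearly on $g$. A pricing problem in $(x,y)$ thus splits into an ordinary differential equation and a linear problem in $x$ alone.

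For MMAPs only one half of the equivalence is known. Elliott and Siu [10] obtained formulas of this type for short rate models with regime switching, and van Beek, Mandjes, Spreij and Winands [2] developed a theory for environments that are Markov chains. Kurt and Frey [16] proved existence and (1.1) on the canonical state space for Feller environments with possibly unbounded generator and bounded modulated coefficients. These papers prescribe the dynamics and derive the transform. They leave open how far the class can be enlarged before (1.1) is lost.

We answer this question for conservative processes, with $X$ in any Polish space and $Y$ in any closed convex cone $D$. Theorem 4.1 shows that a càdlàg Markov process satisfies (1.1) if and only if

$$
\mathbb E_{x,y}\big[g(X_t)\,e^{\langle u,Y_t\rangle}\big]
=\mathbb E_x\Big[g(X_t)\exp\int_{(0,t]}\langle\psi(t-s,u),dA_s\rangle\Big]\,e^{\langle\psi(t,u),y\rangle}, \tag{1.2}
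$$

where

- $\psi$ is the flow of the Riccati vector field $R$ of an ordinary affine process on $D$,
- $(X,A)$ is a Markov additive process, and
- every difference quotient $(A_t-A_s)/(t-s)$ is an admissible constant drift for $R$.

The process determines $R$ and the law of $(X,A)$, and every such pair occurs. On the canonical state space the last condition says that the first $m$ coordinates of $A$ are nondecreasing. On the positive semidefinite $d\times d$ matrices it says that $A_t-(d-1)\alpha t$ is nondecreasing, where $\alpha$ is the diffusion parameter.

The class is considerably larger than that of [16]. It allows common jumps of $X$ and $Y$, Brownian correlation between $X$ and the unconstrained coordinates of $Y$, and input through local times. It also contains processes for which $\varphi$ is not differentiable at $t=0$ or $Y$ is not a semimartingale. So the automatic regularity of affine processes [7, 13, 14] fails under modulation, and the converse cannot be proved by differentiating (1.1).

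We show instead that $\psi$ alone is regular. Freezing the environment in the states that supply the least input then yields an ordinary affine process and the sharp drift constraint. Finally, we recover $A$ by restarting $Y$ from zero along finer and finer partitions.

The regularity proof for $\psi$ adapts ideas of Keller-Ressel, Schachermayer and Teichmann [13], who in turn build on Montgomery and Zippin [18]. We use the results of [6, 7, 14] on unmodulated affine processes as tools. The separation of a given branching mechanism from its immigration is the theme of skew convolution semigroups [8, 17]. Affine processes with time-dependent parameters are studied in [11, 15]. Markov additive processes in the generality needed here go back to Çinlar [4], and Ornstein–Uhlenbeck processes driven by them are treated in [3].

Section 2 contains the definitions and the results we quote. In Section 3 we derive the Riccati equations and the drift bound. Section 4 states and proves the characterization. Section 5 treats semimartingale properties, finite environments and irregular examples, and Section 6 draws consequences for financial modelling.

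## 2 Setup

### 2.1 Notation and basic concepts

**Analysis.** Let $E$ be a Polish space and $B_b(E)$ the space of bounded complex Borel functions on it. Let $D\subset\mathbb R^n$ be a closed convex cone with nonempty interior. After a linear change of coordinates,

$$D=K\times\mathbb R^{n-m},$$

where the cone $K\subset\mathbb R^m$ contains no line and $D$ contains the unit vectors $e_1,\dots,e_n$. We put $I=\{1,\dots,m\}$ and $J=\{m+1,\dots,n\}$, and identify $y\in K$ with $(y,0)$. We use the maximum norm and the bilinear pairing on $\mathbb C^n$, and write $f_u(y)=e^{\langle u,y\rangle}$. Let

$$
C=\{\theta\in\mathbb R^n:\theta_J=0,\ \langle\theta,y\rangle<0\text{ for all }y\in K\setminus\{0\}\},\qquad
\mathcal U^\circ=C+i\mathbb R^n,\qquad \mathcal U=\overline C+i\mathbb R^n .
$$

Then $f_u$ is bounded on $D$ exactly when $u\in\mathcal U$. For $\theta$ in a compact subset of $C$ there is $c>0$ with

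$$
\langle\theta,y\rangle\le -c\,|y_I|,\qquad y\in D. \tag{2.1}
$$

In particular $|y_I|\le \mathrm{const}\cdot|y_I+y_I'|$ for $y,y'\in D$. If $m=0$, then $C=\{0\}$ and all statements about the coordinates in $I$ are void.

The *transform* of a finite measure $\mu$ is the function $u\mapsto\int f_u\,d\mu$ on $\mathcal U^\circ$. When finite, it determines $\mu$.

**Lemma 2.1.** *Suppose that the transforms of probability measures $\mu_k$ on $\mathbb R^n$ are finite and converge pointwise to a continuous function $h$. Then $\mu_k$ converges vaguely to a sub-probability measure with transform $h$. If the $\mu_k$ are carried by $D$ and $h(\theta)\to1$ as $\theta\to0$ in $C$, the limit is a probability measure and the convergence is weak.*

*Proof.* Apply Lévy's continuity theorem to the finite measures $f_\theta\,\mu_k$, $\theta\in C$, and divide by $f_\theta$. On $D$ the mass of the limit is $\lim_{\theta\to0}h(\theta)$. ∎

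**Probability.** A *Markov family* on a Polish space $S$ is a family $(\mathbb P_z)_{z\in S}$ of probability measures on the Skorokhod space of càdlàg paths in $S$. We require that it is Borel in $z$, that $\mathbb P_z(Z_0=z)=1$, and that the time-homogeneous Markov property holds at deterministic times. Its semigroup is denoted by $(P_t)$. All processes in this paper are therefore conservative.

A *Markov additive process* (MAP) is a family $(\Pi_x)_{x\in E}$ of laws of càdlàg paths $(X,A)$ in $E\times\mathbb R^n$ with the following properties. It is Borel in $x$, $\Pi_x(X_0=x,A_0=0)=1$, and given the past up to time $s$ the path $(X_{s+\cdot},A_{s+\cdot}-A_s)$ has law $\Pi_{X_s}$. We write $\Pi_x[\,\cdot\,]$ for expectations.

We say that a semimartingale *has symbol* $q_s$ if its differential characteristics at time $s$ form the Lévy triplet with Lévy–Khintchine exponent $q_s(u)$. Truncation is coordinatewise, so that it commutes with coordinate projections.

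### 2.2 Partially affine processes

**Definition 2.2.** A Markov family $Z=(X,Y)$ on $E\times D$ is *partially affine* if every $P_t$ maps the set $\{g\otimes f_u: g\in B_b(E),\ u\in\mathcal U\}$ into itself.

Distinct exponentials are linearly independent, so the exponent in $P_t(g\otimes f_u)$ can be chosen independently of $g$. The definition therefore says that

$$
P_t(g\otimes f_u)=(\Phi^u_tg)\otimes f_{\psi(t,u)},\qquad\text{where }\ \Phi^u_tg(x)=\mathbb E_{x,0}\big[g(X_t)f_u(Y_t)\big], \tag{2.2}
$$

for some $\psi(t,u)\in\mathcal U$. This is (1.1). The vector $\psi(t,u)$ is unique unless $\Phi_t^u=0$, in which case we choose it arbitrarily. The next lemma is proved in the appendix.

**Lemma 2.3.** *If a Markov kernel on $E\times D$ satisfies (2.2) for all $u\in\mathcal U^\circ$, then it satisfies (2.2) for all $u\in\mathcal U$.*

When $E$ is a single point we obtain the usual affine processes. We use two known facts about them. Consider a conservative, stochastically continuous affine transition function on $D$.

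**(A1)** It is realized by a Markov family. The derivatives $F(u)=\partial_t\Phi^u_t|_{t=0}$ and $R(u)=\partial_t\psi(t,u)|_{t=0}$ exist, and the process $V$ is a semimartingale with symbol $F(u)+\langle R(u),V_s\rangle$. See [7, Sections 3, 5 and 6] and [14].

**(A2)** If $D=K$, then

$$F(u)=\langle b,u\rangle+\int_K(f_u(\xi)-1)\,\mu_0(d\xi)$$

with $b\in K$ and $\int_K(1\wedge|\xi|)\,\mu_0(d\xi)<\infty$. For $y\in K$, the function $\langle R(\cdot),y\rangle$ is a Lévy–Khintchine exponent without killing whose Lévy measure is carried by $K$. See [6, Theorem 2.4].

### 2.3 Riccati fields and inputs

**Definition 2.4.** A *Riccati field* is a continuous map $R:\mathcal U^\circ\to\mathbb C^n$ that is holomorphic in $u_I$, satisfies $R_J(u)=\beta^*u_J$ for a real matrix $\beta^*$, and for which

$$
\partial_t\psi(t,u)=R(\psi(t,u)),\qquad\psi(0,u)=u, \tag{2.3}
$$

has a global solution in $\mathcal U^\circ$ for every $u\in\mathcal U^\circ$. Let $\mathcal B(R)$ be the set of $b\in\mathbb R^n$ such that, for all $t\ge0$ and $y\in D$,

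$$
u\mapsto\exp\Big(\int_0^t\langle\psi(s,u),b\rangle\,ds+\langle\psi(t,u),y\rangle\Big) \tag{2.4}
$$

is the transform of a probability measure on $D$. We call $R$ *admissible* if $\mathcal B(R)\neq\emptyset$.

Solutions of (2.3) are unique because $R_I$ is locally Lipschitz in $u_I$. For $b\in\mathcal B(R)$, the measures (2.4) form a stochastically continuous affine transition function by Lemmas 2.1 and 2.3. We denote the corresponding Markov family by $(\mathbb Q^b_y)_{y\in D}$. Put $By=(0,(\beta^*)^\top y_J)$. By (A1), under $\mathbb Q^b_y$,

$$
V_t=y+bt+\int_0^tBV_s\,ds+M_t,\qquad\text{where } M\text{ has symbol }\langle R_I(u),V^I_s\rangle . \tag{2.5}
$$

The set $\mathcal B(R)$ concerns unmodulated processes only, and it is known for the standard state spaces.

**Example 2.5.**

1. For $D=\mathbb R^m_+\times\mathbb R^{n-m}$, the admissible fields are the functions $R$ of the conservative processes in [9, Theorem 2.7], and $\mathcal B(R)=D$.
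2. For the cone $S_d^+$ of positive semidefinite matrices, they are the functions $R$ of the conservative processes in [5, Theorem 2.4]. In our sign convention their diffusion part is $2u\alpha u$ with $\alpha\in S_d^+$, and $\mathcal B(R)=(d-1)\alpha+S_d^+$. The other irreducible symmetric cones are analogous [6].

**Definition 2.6.** An *input* for $R$ is a càdlàg path $a$ in $\mathbb R^n$ with $a_0=0$ and

$$\frac{a_t-a_s}{t-s}\in\mathcal B(R)\qquad\text{for all }s<t .$$

The set of inputs is denoted by $\mathcal A(R)$.

The coordinates $a^J$ may have infinite variation. For any càdlàg $a$ and $u\in\mathcal U^\circ$ we therefore define the integral $\int_{(s,t]}\langle\psi(t-r,u),da_r\rangle$ by parts:

$$
\Lambda^u_{s,t}(a)=\langle u,a_t-a_s\rangle+\int_s^t\langle R(\psi(t-r,u)),a_r-a_s\rangle\,dr . \tag{2.6}
$$

For paths of finite variation this is the Stieltjes integral. If $a$ has increments in $D$, then $\operatorname{Re}\Lambda^u_{s,t}(a)\le0$.

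## 3 The associated Riccati Equations

In this section $Z$ is a partially affine Markov family. We first show that $\psi$ is regular, although $\Phi$ need not be.

**Proposition 3.1.** *There is a unique Riccati field $R$ whose flow $\psi$ satisfies (2.2) for all $t\ge0$ and $u\in\mathcal U^\circ$. Moreover,*

$$
\Phi^u_{s+t}=\Phi_s^{\psi(t,u)}\Phi^u_t , \tag{3.1}
$$

*the flow leaves $C$ invariant, and for every $T>0$,*

$$
\sup_{t\le T}|\psi(t,\theta)|\to0\qquad\text{as }\theta\to0\text{ in }C. \tag{3.2}
$$

*Proof.* Fix $x_0\in E$. Put $\varphi(t,u)=\Phi^u_t1(x_0)$, $\ \mathcal U_r=\{u\in\mathcal U:|u|\le r\}$, and

$$\mathbb E^0=\mathbb E_{x_0,0},\qquad \mathbb E^k=\int_0^\infty e^{-s}\,\mathbb E_{x_0,se_k}\,ds,\quad k=1,\dots,n .$$

If a bounded path functional $H$ satisfies $\mathbb E_{x_0,y}H=cf_w(y)$ on $D$ with $w\in\mathcal U$, then $\mathbb E^kH=c/(1-w_k)$. For $c\ne0$ we get

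$$
w_k=1-\frac{\mathbb E^0H}{\mathbb E^kH}. \tag{3.3}
$$

Take $H=f_u(Y_t)$. As $t\to0$, right-continuity gives $\mathbb E^0H\to1$ and $\mathbb E^kH\to1/(1-u_k)$, uniformly on $\mathcal U_r$. Hence $\psi(t,u)\to u$ uniformly on $\mathcal U_r$. There are also numbers $t_1\ge t_2\ge\dots>0$ such that, for $t\le t_r$, we have $|\varphi(t,\cdot)|\ge0.9$ on $\mathcal U_r$, and $\psi(t,\cdot)$ is continuous on $\mathcal U_r$ and holomorphic in $u_I$ on the interior. The semigroup property gives $\psi(s+t,u)=\psi(s,\psi(t,u))$ whenever $\varphi(s+t,u)\ne0$.

**Step 1: The unconstrained coordinates.** Let $t\le t_r$. On $\mathcal U_r$ the function $\psi_J(t,\cdot)$ is purely imaginary and holomorphic in $u_I$, so it does not depend on $u_I$.

Let $v,v',v+v'\in\mathcal U_r$ with $v_I=v'_I=0$. Put $h(v)=\mathbb E_{x_0,y}f_v(Y_t)$, where $y_I=0$, so that $|h|=|\varphi(t,\cdot)|$. By the Cauchy–Schwarz inequality,

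$$|h(v+v')-h(v)h(v')|^2\le(1-|h(v)|^2)(1-|h(v')|^2)<1 .$$

If $\psi_J(t,v+v')\ne\psi_J(t,v)+\psi_J(t,v')$, we can choose $y_J$ so that $h(v+v')$ and $h(v)h(v')$ have opposite phases. The left side then exceeds $1$, which is impossible.

Thus $\psi_J(t,\cdot)$ is continuous and additive on a cube, and $\psi_J(t,u)=L(t)u_J$ for a real matrix $L(t)$. Since $\psi(t,0)=0$, the semiflow identity for small $u$ gives $L(s+t)=L(s)L(t)$ for $s+t\le t_1$. Also $L(t)\to\mathrm{Id}$ as $t\to0$. So there is a matrix $\beta^*$ with

$$
\psi_J(t,u)=e^{t\beta^*}u_J,\qquad t\le t_r,\ u\in\mathcal U_r . \tag{3.4}
$$

**Step 2: Differentiability.** Define $\Theta_\delta(u)=(\psi_I(\delta,u),u_J)$ and

$$
H_{\delta,N}(u)=\exp\Big(\langle u,Y_{N\delta}\rangle+\sum_{j<N}\big\langle u_J-e^{\delta\beta^*}u_J,\,Y^J_{j\delta}\big\rangle\Big).
$$

Suppose that $\delta\le t_r$ and that the iterates $\Theta^j_\delta(u)$, $j<N$, lie in $\mathcal U_r$. Then (2.2), (3.4) and induction on $N$ show that $\mathbb E_{x,y}H_{\delta,N}(u)$ is a function of $x$ times $f_{\Theta^N_\delta(u)}(y)$.

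We have $|H_{\delta,N}(u)|\le1$. Moreover $H_{\delta,N}(u)\to f_u(Y_0)$ pathwise as $N\delta\to0$, uniformly in $u\in\mathcal U_r$. Hence, for $N\delta\le t$ and $t$ small, the right side of (3.3) for $H=H_{\delta,N}(u)$ is within $\eta(t)$ of $u$, where $\eta(t)\downarrow0$ as $t\downarrow0$. A second induction shows that, for $u\in\mathcal U_{r-1}$ and $N\delta\le t$, the iterates do stay in $\mathcal U_r$, are given by (3.3), and satisfy $|\Theta^N_\delta(u)-u|\le\eta(t)$.

Now take $N=\lceil t/\delta\rceil$ and let $\delta\to0$. Since the paths are càdlàg,

$$H_{\delta,N}(u)\to\exp\Big(\langle u,Y_t\rangle-\int_0^t\langle\beta^*u_J,Y^J_s\rangle\,ds\Big),$$

pathwise uniformly in $u\in\mathcal U_r$. For small $t$, (3.3) shows that $\Theta^N_\delta$ converges uniformly on $\mathcal U_{r-1}$ to a limit $w_t$.

Let $\Gamma\subset\mathcal U^\circ$ be compact. Choose $\rho>0$ and $r$ such that the closed polydiscs of radius $2\rho$ in the variables $u_I$ around the points of $\Gamma$ lie in $\mathcal U^\circ\cap\mathcal U_{r-1}$. By Cauchy's estimates, for $j\delta\le2t$ the maps $\Theta^j_\delta-\mathrm{id}$ are Lipschitz on the polydiscs of radius $\rho$, with constant $\varepsilon(t)=m\eta(2t)/\rho$. Put $d_\delta(u)=\Theta_\delta(u)-u$. For $u\in\Gamma$ and small $\delta$, the identity

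$$\Theta^N_\delta(u)-u=\sum_{j<N}\big(\Theta^j_\delta(u+d_\delta(u))-\Theta^j_\delta(u)\big)$$

gives

$$
|\Theta^N_\delta(u)-u-Nd_\delta(u)|\le\varepsilon(t)\,N\,|d_\delta(u)| .
$$

Using one $t$ with $\varepsilon(t)\le\frac12$, we find a constant $c$ with $|d_\delta|\le c\delta$ on $\Gamma$ for small $\delta$. For every smaller $t$ it follows that

$$\limsup_{\delta\to0}\ \sup_{u\in\Gamma}\Big|\frac{d_\delta(u)}\delta-\frac{w_t(u)-u}t\Big|\le c\,\varepsilon(t).$$

Since $\varepsilon(t)\to0$, the family $d_\delta/\delta$ is uniformly Cauchy on $\Gamma$. Together with (3.4), this proves that

$$
\psi(\delta,u)=u+\delta R(u)+o(\delta)\qquad\text{locally uniformly on }\mathcal U^\circ, \tag{3.5}
$$

where $R$ is continuous, holomorphic in $u_I$, and $R_J(u)=\beta^*u_J$.

**Step 3: The Riccati equations.** Let $\psi^R(\cdot,u)$ be the maximal solution of (2.3) in $\mathcal U^\circ$, and suppose it exists on $[0,t]$. Compare it with the iterates of $\psi(t/N,\cdot)$ started at $u$. The $J$-components agree by (3.4). The $I$-components follow a consistent Euler scheme by (3.5), and $R_I$ is locally Lipschitz in $u_I$. By the discrete Gronwall lemma, the $N$-th iterate converges to $\psi^R(t,u)$.

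Since $P_t=(P_{t/N})^N$, the $N$-th iterate is a valid choice of $\psi(t,u)$ in (2.2). Letting $N\to\infty$, so is $\psi^R(t,u)$.

**Step 4: Global existence.** Suppose that $\psi^R(\cdot,u)$ has a finite lifetime $\tau$. Let $\mathbb T=\{u_I:u\in\mathcal U^\circ\}$ and fix $\theta\in C$. Choose $r\ge|\theta|$ with $|e^{s\beta^*}u_J|\le r$ for $s\le\tau$. Choose $h\in(0,\tau\wedge t_r]$ so small that the points $\psi_I(s,(\theta_I,u'_J))$, for $s\le h$ and $|u_J'|\le r$, lie in a compact subset of $\mathbb T$. Put $v=\psi^R(\tau-h,u)$ and let $s<h$.

The holomorphic function $w\mapsto\varphi(s,(w,v_J))$ on $\mathbb T$ does not vanish at $\theta_I$. Off its zero set, and for $y\in K$ with $|y|=1$, the function

$$\gamma_{s,y}(w)=\langle\psi_I(s,(w,v_J)),y\rangle$$

is holomorphic by (3.3) and has nonpositive real part. Apply Riemann's extension theorem to its Cayley transform, and then the maximum principle. This extends $\gamma_{s,y}$ to a holomorphic map from $\mathbb T$ into the open left half-plane.

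The values $\gamma_{s,y}(\theta_I)$ lie in a compact subset of that half-plane, uniformly in $s$ and $y$. By the Schwarz–Pick lemma, applied along a chain of discs from $\theta_I$ to $v_I$, so do the values $\gamma_{s,y}(v_I)$.

By Step 3, $\gamma_{s,y}(w)=\langle\psi^R_I(s,(w,v_J)),y\rangle$ for $w$ near $v_I$ and off the zero set. By continuity this also holds at $w=v_I$. Hence $\psi^R(s,v)$ stays in a compact subset of $\mathcal U^\circ$ for $s<h$, which contradicts the definition of $\tau$.

So $R$ is a Riccati field. It is unique by (3.5), and from now on $\psi$ denotes its flow. Identity (3.1) is the semigroup property at $y=0$. For $\theta\in C$ the function $P_t(1\otimes f_\theta)$ is positive, so $\psi(t,\theta)$ is real and lies in $C$. Finally, for $t\le T$,

$$1\ge f_{\psi(t,\theta)}(y)\ge\mathbb E_{x_0,y}\inf_{s\le T}f_\theta(Y_s).$$

The right side tends to $1$ as $\theta\to0$. Taking $y=e_k$ gives (3.2). ∎

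Applied to the families $\mathbb Q^b$, the proposition shows that every admissible Riccati field leaves $C$ invariant and satisfies (3.2).

The noise supplied by the environment may be much larger than $\delta$ on an interval of length $\delta$. We isolate $R$ from it by starting $Y$ at distance $1/\delta$.

**Lemma 3.2.** *For $y\in K$, the function $\langle R(\cdot),y\rangle$ is the Lévy–Khintchine exponent of a possibly killed Lévy process in $\mathbb R^n$. Its triplet and killing rate are additive and positively homogeneous in $y$.*

*Proof.* Let $\lambda>0$. The law of $Y_\delta-Y_0$ under $\mathbb P_{x_0,\lambda y/\delta}$ has transform

$$\varphi(\delta,u)\exp\big(\lambda\,\delta^{-1}\langle\psi(\delta,u)-u,y\rangle\big),$$

which tends to $e^{\lambda\langle R(u),y\rangle}$ as $\delta\to0$. By Lemma 2.1, these limits are the transforms of a convolution semigroup of nonzero sub-probability measures. The Lévy–Khintchine formula holds on $\mathcal U^\circ$ by [20, Theorem 25.17]. Its uniqueness gives the last assertion. ∎

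The next lemma produces admissible drifts from states of the environment that supply little input.

**Lemma 3.3.** *Let $\theta\in C$, $x_k\in E$ and $\delta_k\downarrow0$. If $\delta_k^{-1}\log\Phi^\theta_{\delta_k}1(x_k)\to\ell>-\infty$, then there is $b\in\mathcal B(R)$ with $\langle\theta,b\rangle\ge\ell$.*

*Proof.* **Step 1: An affine process on $K$.** In this step $u_J=0$, so that $\psi_J=0$. For $y\in K$, let $\kappa_k(y,\cdot)$ be the law of $Y^I_{\delta_k}$ under $\mathbb P_{x_k,y}$. Its transform is $(1+\delta_kF_k(u))\,f_{\psi(\delta_k,u)}(y)$, where

$$F_k(u)=\delta_k^{-1}\int_K(f_u(\xi)-1)\,\kappa_k(0,d\xi).$$

By assumption $F_k(\theta)\to\ell$. For $u$ in a compact set, $|f_u-1|\le\mathrm{const}\cdot(1-f_\theta)$ on $K$. By Montel's theorem we may therefore assume that $F_k\to F$ locally uniformly.

With $N=\lfloor t/\delta_k\rfloor$, the $N$-step kernel $\kappa_k^N(y,\cdot)$ has transform

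$$
\prod_{j<N}\big(1+\delta_kF_k(\psi(j\delta_k,u))\big)\,f_{\psi(N\delta_k,u)}(y)\ \longrightarrow\ \exp\Big(\int_0^tF(\psi(s,u))\,ds+\langle\psi(t,u),y\rangle\Big).
$$

By Lemma 2.1 the limit is the transform of a sub-probability measure on $K$.

For $\theta',\theta''\in C$ with $\theta'-\theta''\in C$ we have $F(\theta')\le F(\theta'')\le0$. Hence $F(\theta'')\to\sup_CF=:-c\le0$ as $\theta''\to0$. By (3.2) the limit measure has mass $e^{-ct}$.

Replace $F$ by $F+c$. We obtain a conservative, stochastically continuous affine transition function on $K$, with characteristics $F$ and $R_I(\cdot,0)$, and $F(\theta)\ge\ell$. Let $b$ and $\mu_0$ be as in (A2). Then $\langle\theta,b\rangle\ge F(\theta)\ge\ell$. It remains to show that $b\in\mathcal B(R)$.

**Step 2: Adding the unconstrained coordinates.** Set $u_J=0$ in Lemma 3.2 and compare with (A2). We see that $\langle R(\cdot),y\rangle$, $y\in K$, has no killing and that its Lévy measure $\nu(y,\cdot)$ is carried by $D$. By additivity, $\nu(y,\cdot)\le|y|\,\bar\nu$, where $\bar\nu=\nu(y_0,\cdot)$ for a suitable interior point $y_0$ of $K$.

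Consider the $n$-dimensional stochastic differential equation with symbol $F(u_I)+\langle R(u),V_s\rangle$, driven by the following independent sources:

- a Brownian motion, whose coefficient is the square root of the diffusion matrix;
- a Poisson measure with intensity $ds\,\bar\nu(d\xi)\,dr$, $r>0$, whose atom $(s,\xi,r)$ causes the jump $\xi$ if $r\le\frac{d\nu(V^I_{s-},\cdot)}{d\bar\nu}(\xi)$;
- a Poisson measure $p_0$ with intensity $ds\,\mu_0(d\xi)$, whose atom $(s,\xi)$ causes the jump $\xi$.

Apart from the linear drift $BV$, the coefficients depend on $V^I$ only. The first $m$ equations thus form a closed system. By (A1), its characteristics are those of the process from Step 1. By [12, Theorem III.2.26], it has a weak solution with the law of that process, from any starting point in $K$. The other equations are linear in $V^J$ and are solved by variation of constants. This gives a $D$-valued solution $V$ from any $y\in D$.

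**Step 3: Removing $\mu_0$.** Let $\tau$ be the time of the first atom of $p_0$ with $|\xi|>\epsilon$. It is exponentially distributed with rate $\lambda=\mu_0(|\xi|>\epsilon)$. Let $F_\epsilon$ be $F$ with $\mu_0$ restricted to $\{|\xi|\le\epsilon\}$. For $u\in\mathcal U^\circ$, Itô's formula and (2.3) show that

$$
e^{\lambda s}\,1_{\{s<\tau\}}\exp\Big(\int_0^{t-s}F_\epsilon(\psi_I(r,u))\,dr+\langle\psi(t-s,u),V_s\rangle\Big),\qquad s\le t,
$$

is a local martingale. It is bounded, hence a martingale. So the law of $V_t$ given $\tau>t$ has transform

$$\exp\Big(\int_0^tF_\epsilon(\psi_I(r,u))\,dr+\langle\psi(t,u),y\rangle\Big).$$

As $\epsilon\to0$ this converges to (2.4). Lemma 2.1 and (3.2) give $b\in\mathcal B(R)$. ∎

For $\theta\in\overline C$ put $\sigma(\theta)=\sup_{b\in\mathcal B(R)}\langle\theta,b\rangle$.

**Proposition 3.4.** *The field $R$ is admissible, and for $\theta\in C$,*

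$$
\limsup_{\delta\to0}\ \frac1\delta\log\sup_{x\in E}\Phi^\theta_\delta1(x)\le\sigma(\theta). \tag{3.6}
$$

*Proof.* Fix $x\in E$ and $\theta_0\in C$. By (2.1) there is $\theta'\in C$ with $f_{\psi(s,\theta_0)}\le f_{\theta'}$ on $D$ for all $s\le1$. Iterating (3.1) gives

$$0<\Phi^{\theta_0}_11(x)\le\Big(\sup_{x'\in E}\Phi^{\theta'}_{1/N}1(x')\Big)^N .$$

So the upper limit in (3.6) is finite for $\theta'$, and Lemma 3.3 shows that $\mathcal B(R)\ne\emptyset$. For general $\theta$, the upper limit is either $-\infty$ or is attained along a sequence to which Lemma 3.3 applies. ∎

**Lemma 3.5.** *For every admissible $R$, the set $\mathcal B(R)$ is closed and convex, and $\mathcal B(R)+D\subset\mathcal B(R)\subset D$. It is the intersection of the half-spaces $\{b:\langle\theta,b\rangle\le\sigma(\theta)\}$, where $\theta$ runs through any countable dense subset of $C$.*

*Proof.* Closedness follows from Lemma 2.1 and (3.2). Let $b,b'\in\mathcal B(R)$, $z\in D$ and $\lambda\in[0,1]$. Divide $[0,t]$ into $N$ equal steps. In each step, run $\mathbb Q^b$ for the fraction $\lambda$ of the time and $\mathbb Q^{b'}$ for the rest, and then add $tz/N$. The transform of the terminal value converges to (2.4) with drift $\lambda b+(1-\lambda)b'+z$. This vector therefore lies in $\mathcal B(R)$.

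Differentiating (2.4) at $t=0$, with $y=0$, gives $\langle\theta,b\rangle\le0$ for $\theta\in C$. Hence $b\in D$.

The support function of $\mathcal B(R)$ is thus infinite outside $\overline C$, nonpositive on $\overline C$, and continuous on $C$. For $\theta\in\overline C$ and $\theta_0\in C$ we have $\sigma(\theta+\epsilon\theta_0)\le\sigma(\theta)$. So the inequalities for a dense subset of $C$ imply those for all of $\overline C$, and these describe $\mathcal B(R)$. ∎

## 4 Transform Formula and Existence

We can now state the main result.

**Theorem 4.1.** *Let $E$ be a Polish space and $D$ a closed convex cone with nonempty interior. A Markov family $(X,Y)$ on $E\times D$ is partially affine if and only if there are an admissible Riccati field $R$ and a MAP $(\Pi_x)_{x\in E}$, with $A\in\mathcal A(R)$ almost surely under every $\Pi_x$, such that*

$$
\mathbb E_{x,y}\big[g(X_t)e^{\langle u,Y_t\rangle}\big]=\Pi_x\big[g(X_t)\,e^{\Lambda^u_{0,t}(A)}\big]\;e^{\langle\psi(t,u),y\rangle} \tag{4.1}
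$$

*for all $t\ge0$, $(x,y)\in E\times D$, $g\in B_b(E)$ and $u\in\mathcal U^\circ$. The Markov family determines $R$ and $(\Pi_x)$. Every such pair arises from exactly one Markov family.*

**Comments.** The theorem reduces the modulated classification to the unmodulated one, on every cone. For the cones in Example 2.5 it is therefore fully explicit. On the canonical state space, $R$ and $\psi$ extend continuously to $\mathcal U$ [9, Proposition 6.4], so (4.1) also gives the characteristic function.

Two restrictions should be noted. We do not treat killing or explosion, which are allowed in [16]. And, as in (1.1), the function $\psi$ may not depend on $x$. Without this requirement the class would contain all time-inhomogeneous affine processes, with time as the environment.

Both directions of the proof use the following tightness lemma, which is proved in the appendix.

**Lemma 4.2.** *Let $R$ be admissible. Let $M^k$ be semimartingales with $M^k_0=0$ and symbols $\langle R_I(u),\lambda^k_s\rangle$, where the $\lambda^k$ are adapted càdlàg processes in $K$. If $(\sup_{s\le T}|\lambda^k_s|)_k$ is tight for every $T$, then $(M^k)_k$ is tight in the Skorokhod space, and no limit law has a fixed time of discontinuity.*

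We first construct the process with a deterministic input.

**Proposition 4.3.** *Let $R$ be admissible, $a\in\mathcal A(R)$ and $y\in D$. There is a unique law $\mathbb Q^{[a]}_y$ on càdlàg paths in $D$ under which $Y_0=y$ and, in the natural filtration,*

$$
\mathbb E[f_u(Y_t)\mid\mathcal F_s]=\exp\big(\langle\psi(t-s,u),Y_s\rangle+\Lambda^u_{s,t}(a)\big),\qquad s\le t,\ u\in\mathcal U^\circ . \tag{4.2}
$$

*This law is Borel in $(y,a)$. Under it, $N=Y-y-a$ is a semimartingale with symbol $\langle R(u),Y_s\rangle$.*

*Proof.* Iterating (4.2) gives the transforms of all finite-dimensional distributions. This proves uniqueness and measurability.

Let $a^k$ be the piecewise linear interpolation of $a$ on the grid $2^{-k}\mathbb N_0$. Its slopes lie in $\mathcal B(R)$. Let $Y^k$ start at $y$ and evolve on each grid interval according to $\mathbb Q^b$, where $b$ is the slope on that interval. Then $Y^k$ satisfies (4.2) for $a^k$. By (2.5),

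$$N^k:=Y^k-y-a^k=\int_0^\cdot BY^k_s\,ds+M^k,$$

where $M^k$ has symbol $\langle R_I(u),Y^{k,I}_s\rangle$.

Let $T\in\mathbb N$ and $\theta\in C$. The martingale $G_s=\mathbb E[f_\theta(Y^k_T)\mid\mathcal F_s]$, $s\le T$, is given by (4.2). By (2.1) it satisfies $G_s\le\exp(-c_\theta|Y^{k,I}_s|)$, with $c_\theta>0$ independent of $k$. Also by (2.1), the variation of $a^{k,I}$ on $[0,T]$ is at most a constant times $|a^I_T|$. Doob's inequality for $1-G$ gives

$$
\mathbb P\Big(\sup_{s\le T}|Y^{k,I}_s|>1/c_\theta\Big)\le2(1-G_0)\le\mathrm{const}\cdot\big(|y_I|+|a^I_T|\big)\sup_{s\le T}|\psi(s,\theta)| .
$$

By (3.2), the right side is arbitrarily small for small $\theta$. Lemma 4.2 therefore applies to $M^k$. By Gronwall's lemma, $\sup_{s\le T}|Y^k_s|$ is tight, so the integrals $\int_0^\cdot BY^k_s\,ds$ are tight with continuous limits. Hence $N^k$ is tight, and its limits have no fixed times of discontinuity.

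Passing to a subsequence and a Skorokhod representation, we may assume that $N^k\to N$ almost surely. Put $Y=y+a+N$. Then $Y^k_s\to Y_s$ almost surely for dyadic $s$. Moreover $(a^k,Y^k)\to(a,Y)$ Lebesgue-almost everywhere and locally boundedly. So $Y$ takes values in $D$, and (4.2) passes to the limit at dyadic times. By right-continuity it holds at all times.

For $u\in i\mathbb R^n$, with $R(u)$ given by the Lévy–Khintchine formula, the processes

$$f_u(N^k)-\int_0^\cdot f_u(N^k_s)\,\langle R(u),Y^k_s\rangle\,ds$$

are local martingales with jumps bounded by $2$. They converge jointly with $N^k$. Their limit is therefore a local martingale in the filtration of $N$ [12, Section IX.1], and [12, Theorem II.2.42] gives the last assertion. ∎

To identify the MAP, we use the following identity. For $0=s_0<s_1<\dots<s_l$, $\ g_j\in B_b(E)$ and $u_j\in\mathcal U^\circ$, it reads

$$
\mathbb E\Big[\prod_{j=1}^lg_j(X_{s_j})\,e^{\Lambda^{u_j}_{s_{j-1},s_j}(A)}\Big]
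=\Phi^{u_1}_{s_1-s_0}\Big(g_1\,\Phi^{u_2}_{s_2-s_1}\big(g_2\cdots\Phi^{u_l}_{s_l-s_{l-1}}g_l\big)\Big)(x). \tag{4.3}
$$

**Lemma 4.4.** *Let $Z$ be partially affine and $x\in E$. There is at most one law of a càdlàg process $(X,A)$, started at $(x,0)$ and such that $A$ has increments in $D$, that satisfies (4.3) at all rational times. If such a law exists for every $x$, it is Borel in $x$.*

*Proof.* Let $s=r_0<\dots<r_p=t$. By (2.6),

$$
\sum_{j=1}^p\Lambda^u_{r_{j-1},r_j}(A)=\langle u,A_t-A_s\rangle+\sum_{j=1}^p\int_{r_{j-1}}^{r_j}\langle R(\psi(r_j-r,u)),A_r-A_{r_{j-1}}\rangle\,dr .
$$

The last sum tends to zero with the mesh, because $A$ is locally bounded and continuous almost everywhere. Refine each interval in (4.3), using $g=1$ at the new points. It follows that the bounded functionals

$$
\prod_{j=1}^lg_j(X_{s_j})\,f_{u_j}(A_{s_j}-A_{s_{j-1}}) \tag{4.4}
$$

are bounded pointwise limits of the functionals in (4.3). Their expectations at rational times are thus determined and Borel in $x$, and they determine the law. ∎

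*Proof of Theorem 4.1.* **Step 1: From $(R,\Pi)$ to a Markov family.** Let $\widetilde{\mathbb P}_{x,y}$ be the law of $(X,A,Y)$ under which $(X,A)$ has law $\Pi_x$ and, given $(X,A)$, the process $Y$ has law $\mathbb Q^{[A]}_y$.

By (4.2), the conditional law of $Y|_{[0,s]}$ depends only on $A|_{[0,s]}$. Given $(X,A)$ and $Y|_{[0,s]}$, the process $Y_{s+\cdot}$ has law $\mathbb Q^{[A_{s+\cdot}-A_s]}_{Y_s}$. Combining this with the MAP property, we see that, given the past of all three processes up to time $s$,

$$
(X_{s+\cdot},\,A_{s+\cdot}-A_s,\,Y_{s+\cdot})\quad\text{has law}\quad\widetilde{\mathbb P}_{X_s,Y_s}. \tag{4.5}
$$

Hence $(X,Y)$ is a Markov family, and (4.2) gives (4.1). Formula (4.1) determines the transition function, and by Lemma 2.3 it implies that the family is partially affine.

For the rest of the proof, let $Z$ be partially affine. Let $R$ be its Riccati field, which is admissible by Proposition 3.4.

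**Step 2: An auxiliary family.** Fix $b\in\mathcal B(R)$. Let $\mathbb P'_{x,y}$ be the law of $(X,Y+V)$, where $(X,Y)\sim\mathbb P_{x,0}$ and $V\sim\mathbb Q^b_y$ are independent. We claim that $(\mathbb P'_{x,y})$ is a Markov family.

For $0=s_0<\dots<s_l$ and $u_j\in\mathcal U^\circ$, put $h_j=s_j-s_{j-1}$, $\ w_l=u_l$ and $w_j=u_j+\psi(h_{j+1},w_{j+1})$. Iterating (2.2) and (2.4) gives

$$
\mathbb E'_{x,y}\Big[\prod_{j}g_j(X_{s_j})f_{u_j}(Y_{s_j})\Big]
=\widehat\Phi^{w_1}_{h_1}\big(g_1\cdots\widehat\Phi^{w_l}_{h_l}g_l\big)(x)\,f_{\psi(h_1,w_1)}(y),
$$

where $\widehat\Phi^u_t=\exp\big(\int_0^t\langle\psi(s,u),b\rangle\,ds\big)\Phi^u_t$. Composing the one-step kernels of $\mathbb P'$ gives the same expression. This proves the claim.

**Step 3: Restarting from zero.** Fix $x\in E$ and a countable set $S\subset[0,\infty)$ containing the nonnegative rationals. Choose locally finite partitions $\pi_k\subset S$ of $[0,\infty)$, with mesh at most $1/k$, such that every point of $S$ lies in $\pi_k$ for all large $k$.

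For $\pi_k=\{0=t_0<t_1<\dots\}$ we construct processes $X,Y',A^k,N^k$, started at $x,0,0,0$. Given everything up to $t_{j-1}$, draw independent paths

$$(\hat X,\hat Y)\sim\mathbb P_{X_{t_{j-1}},\,0}\qquad\text{and}\qquad\hat V\sim\mathbb Q^b_{Y'_{t_{j-1}}}.$$

For $t=t_{j-1}+r\in[t_{j-1},t_j]$ set

$$
X_t=\hat X_r,\qquad Y'_t=\hat Y_r+\hat V_r,\qquad A^k_t=A^k_{t_{j-1}}+\hat Y_r,\qquad N^k_t=N^k_{t_{j-1}}+\hat V_r-\hat V_0 .
$$

Also set $V^k_t=\hat V_r$ for $t\in[t_{j-1},t_j)$. Then $Y'=A^k+N^k$. By Step 2, $(X,Y')$ has law $\mathbb P'_{x,0}$ for every $k$.

Along the partition, $A^k$ has increments in $D$. Given the past at time $t_{j-1}$, the pair $(X_{t_j},A^k_{t_j}-A^k_{t_{j-1}})$ has the law of $(X,Y)$ at time $t_j-t_{j-1}$ under $\mathbb P_{X_{t_{j-1}},0}$. Let $\bar A^k$ be the right-continuous step function that agrees with $A^k$ on $\pi_k$. For $s<t$ in $\pi_k$,

$$\Lambda^u_{s,t}(\bar A^k)=\sum_{s<t_j\le t}\big\langle\psi(t-t_j,u),\,A^k_{t_j}-A^k_{t_{j-1}}\big\rangle .$$

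By successive conditioning and (3.1), the pair $(X,\bar A^k)$ satisfies (4.3) exactly at all times in $\pi_k$.

**Step 4: Tightness and passage to the limit.** Consider the filtration that, during $[t_{j-1},t_j)$, reveals all earlier pieces and the current piece $\hat V$ up to the present. By (2.5),

$$N^k_t=bt+\int_0^tBV^k_s\,ds+M^k_t,$$

where $M^k$ has symbol $\langle R_I(u),V^{k,I}_s\rangle$. Since $V^k$ and $Y'-V^k$ take values in $D$, we have $|V^{k,I}|\le\mathrm{const}\cdot|Y'^{,I}|$. The law of $Y'$ does not depend on $k$, so Lemma 4.2 applies to $M^k$. Gronwall's lemma on each interval of the partition gives

$$\sup_{s\le T}|V^k_s|\le\mathrm{const}\cdot\Big(1+\sup_{s\le T}|Y'_s|+\sup_{s\le T}|M^k_s|\Big).$$

Hence $N^k$ is tight, and its limits have no fixed times of discontinuity.

Consider the triple formed by the path $(X,Y')$, its values at the times in $S$, and the path $N^k$. It is tight in the product space. Along a subsequence and in a Skorokhod representation, it converges almost surely. The joint law of the first two entries does not depend on $k$, so in the limit the second entry still consists of the values of the first.

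Denote the limit paths by $(X,Y')$ and $N$, and put $A=Y'-N$. This is a càdlàg process with $A_0=0$. Almost surely, the approximating environments and $\bar A^k$ converge to $X$ and $A$ at every time in $S$. Moreover $\bar A^k\to A$ Lebesgue-almost everywhere and locally boundedly. Thus $A$ has increments in $D$, and $\Lambda^u_{s,t}(\bar A^k)\to\Lambda^u_{s,t}(A)$ for $s<t$ in $S$.

It follows that $(X,A)$ satisfies (4.3) at times in $S$ for bounded continuous $g_j$. By a monotone class argument it does so for all $g_j\in B_b(E)$.

**Step 5: The drift constraint.** For $s<t$ in $S$ and $\theta\in C$, successive conditioning gives, for large $k$,

$$
\mathbb E\,f_\theta(A^k_t-A^k_s)\le\prod_{s<t_j\le t}\ \sup_{x'\in E}\Phi^\theta_{t_j-t_{j-1}}1(x').
$$

By (3.6), we obtain $\mathbb E f_\theta(A_t-A_s)\le e^{(t-s)\sigma(\theta)}$ in the limit. Replace $\theta$ by $\lambda\theta$ and let $\lambda\to\infty$. Since $\sigma$ is positively homogeneous, Markov's inequality yields

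$$\langle\theta,A_t-A_s\rangle\le(t-s)\,\sigma(\theta)\qquad\text{almost surely.}$$

By Lemma 3.5 and right-continuity, $A\in\mathcal A(R)$ almost surely.

**Step 6: The MAP property and uniqueness.** By Lemma 4.4, the law $\Pi_x$ of $(X,A)$ does not depend on $S$ or on the subsequence, and it is Borel in $x$. Since $S$ may contain any given finite set, (4.3) holds at all times. The case $l=1$ is (4.1).

Let $G$ be a functional as in (4.3) whose last time is $s$, and let $H$ be another such functional. Applying (4.3) to both sides shows that

$$\Pi_x\big[G\cdot H(X_{s+\cdot},A_{s+\cdot}-A_s)\big]=\Pi_x\big[G\cdot\Pi_{X_s}[H]\big].$$

By the limit in the proof of Lemma 4.4, this extends to functionals $G$ and $H$ of the form (4.4). These determine the conditional law, so $(\Pi_x)$ is a MAP.

Finally, $R$ is unique by Proposition 3.1. Any MAP that satisfies (4.1) also satisfies (4.3), by the MAP property. By Lemma 4.4 it equals $(\Pi_x)$. ∎

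## 5 Further properties

Let $Z$ be partially affine. By Theorem 4.1 we can realize it together with its input under the measures $\widetilde{\mathbb P}_{x,y}$ from Step 1 of the proof. Let $(\mathcal G_t)$ be the usual augmentation of the filtration generated by $(X,A,Y)$.

### 5.1 Semimartingale property

**Proposition 5.1.** *The process $N=Y-y-A$ is a $(\mathcal G_t)$-semimartingale with symbol $\langle R(u),Y_s\rangle$. It has no common jumps with $(X,A)$, and $[N,U]=0$ for every $(\mathcal G_t)$-semimartingale $U$ that is a functional of $(X,A)$. If $E\subset\mathbb R^d$, then $(X,Y)$ is a semimartingale in its own filtration if and only if $(X,A)$ is.*

*Proof.* Let $(\mathcal H_t)$ be the initial enlargement of $(\mathcal G_t)$ by the whole path $(X,A)$. By Proposition 4.3, $N$ has the stated symbol in $(\mathcal H_t)$. Both $N$ and its characteristics are $(\mathcal G_t)$-adapted, so the same holds in $(\mathcal G_t)$. The jump times of $(X,A)$ and of $U$ are $\mathcal H_0$-measurable and $N$ is quasi-left-continuous, so $N$ does not jump at these times.

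A Riemann sum for $[N,U]$ is the $(\mathcal H_t)$-stochastic integral, with respect to $N$, of an $\mathcal H_0$-measurable step function made of increments of $U$. These step functions converge locally boundedly to $\Delta U$. By dominated convergence, $[N,U]=\int\Delta U\,dN=0$.

By (4.5), the natural filtrations of $(X,Y)$ and of $(X,A)$ are immersed in $(\mathcal G_t)$, that is, their martingales remain martingales. Together with Stricker's theorem, this shows that each pair is a semimartingale in its own filtration exactly when it is one in $(\mathcal G_t)$. The two pairs differ by the semimartingale $(0,y+N)$. ∎

For jump-diffusions we obtain a description in terms of coefficients.

**Corollary 5.2.** *Let $E\subset\mathbb R^d$. Suppose that $Z$ is partially affine and is a semimartingale with symbol $q(X_s,Y_s;v,u)$, $(v,u)\in i\mathbb R^d\times i\mathbb R^n$, where $q$ is continuous in $(x,y)$. Then*

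$$q(x,y;v,u)=q(x,0;v,u)+\langle R(u),y\rangle,$$

*and $(X,A)$ has symbol $q(X_s,0;v,u)$.*

*Proof.* By Proposition 5.1, the processes $(X,A)$ and $(0,N)$ have zero covariation and no common jumps, so their symbols add. The integrated symbol of $(X,A)$ is therefore

$$\int_0^t\big(q(X_s,Y_s;v,u)-\langle R(u),Y_s\rangle\big)\,ds .$$

By immersion, this is also its integrated symbol in its own filtration, whose law does not depend on $y$. Differentiating at $t=0$ gives the claim. ∎

### 5.2 Finite environments

Let $E$ be finite. A MAP is then described by transition rates $q_{xx'}$, a Lévy process with exponent $F_x$ for each regime, and laws $G_{xx'}$ for the jump of $A$ at each transition [1, Section XI.2]. By Lemma 3.5, the drift constraint holds exactly when the Lévy processes have paths in $\mathcal A(R)$ and the laws $G_{xx'}$ with $q_{xx'}>0$ are carried by $D$.

Decomposing (4.1) at the first transition shows that $\varphi(t,x)=\Phi^u_tg(x)$ solves

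$$
\partial_t\varphi(t,x)=F_x(\psi(t,u))\,\varphi(t,x)+\sum_{x'\ne x}q_{xx'}\Big(\varphi(t,x')\int f_{\psi(t,u)}\,dG_{xx'}-\varphi(t,x)\Big).
$$

So for finite environments regularity is automatic. The processes satisfying (1.1) are exactly those obtained by switching the constant parameters of an affine process, with an optional jump of $Y$ at each switch.

### 5.3 Examples

**Example 5.3 (Regularity fails).** Let $D=\mathbb R_+$, and let $R(u)=u^2-u$ be the field of a CIR process. Let $X$ be reflected Brownian motion and $A$ its local time at $0$. For $\theta<0$ and small $t$, the quantity $-\Lambda^\theta_{0,t}(A)$ lies between two positive multiples of $A_t$. Hence $1-\Phi^\theta_t1(0)$ is of order $\sqrt t$, and $\varphi$ is not differentiable at $t=0$.

**Example 5.4 (The semimartingale property fails).** Let $D=\mathbb R$, let $X$ be Brownian motion, and let $A_t=|X_t|^{1/2}-|X_0|^{1/2}$. For $X_0=0$ this is not a semimartingale [19, Section IV.7]. For every admissible $R$, neither is $Y$.

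**Example 5.5 (The test functions $g$ are needed).** Let $Y$ be a CIR process and $X$ its driving Brownian motion. Then $(X,Y)$ is a Markov family, and (1.1) holds for $g\equiv1$. It is not partially affine. Otherwise $A$ would be nondecreasing, and Proposition 5.1 would give $[X,Y]=[X,A]=0$.

## 6 Applications in Mathematical Finance

### 6.1 The limits of tractability

Let $D=\mathbb R^m_+\times\mathbb R^{n-m}$, where the first $m$ coordinates model interest rates, default intensities or variances. Every conservative model that satisfies (1.1) is subject to the following restrictions.

The environment is autonomous, and it acts on $Y$ only through $A$. Mean-reversion speeds, volatilities of variance and state-proportional jump intensities belong to $R$, so they cannot depend on $X$.

For $i\in I$ the process $A^i$ is nondecreasing. By Proposition 5.1, a positive factor therefore has no Brownian correlation with a semimartingale environment. For distinct $i,j\in I$, the admissibility conditions of [9] imply that $[N^i,N^j]$ is a sum of products of nonnegative jumps. The same is true of $[A^i,A^j]$, so

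$$[Y^i,Y^j]=[A^i,A^j]+[N^i,N^j]$$

is nondecreasing. Kurt and Frey [16, Section 6] create negative dependence between a short rate and a hazard rate through drifts that react in opposite ways to $X$. No model satisfying (1.1) can create it through instantaneous covariation.

### 6.2 New tractable models

The conservative MMAPs of [16] correspond to inputs which, given $X$, have independent increments with exponent $\int_0^tF(X_s,u)\,ds$. Formula (4.1) then reduces to their formula

$$\varphi(t,x;u)=\mathbb E_x\Big[g(X_t)\exp\int_0^tF(X_s,\psi(t-s,u))\,ds\Big].$$

Theorem 4.1 gives existence for any càdlàg Markov environment, provided the modulated characteristics are locally integrable along its paths.

The additional freedom comes at no cost in dimension. Suppose that $(X,A)$ is a jump-diffusion with generator $\mathcal M$, and put $\mathcal M^ug(x)=\mathcal M(g\otimes f_u)(x,0)$. Let $\varphi$ be a bounded $C^{1,2}$ solution of

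$$\partial_t\varphi=\mathcal M^{\psi(t,u)}\varphi,\qquad\varphi(0,\cdot)=g .$$

By Itô's formula, $\varphi(t-s,X_s)\exp\int_{(0,s]}\langle\psi(t-r,u),dA_r\rangle$ is a bounded martingale in $s\le t$. Hence $\varphi(t,\cdot)=\Phi^u_tg$.

For instance, let $X$ be a scalar diffusion with generator $\mathcal L^X$. Let the input of a log-price be correlated with it, so that $d\langle X,A^c\rangle_t=\rho(X_t)\,dt$ with $\rho_I=0$. Then

$$\mathcal M^u=\mathcal L^X+\langle u,\rho(x)\rangle\,\partial_x+F(x,u),$$

and leverage with respect to the environment adds only a first-order term. Likewise, a drop in the state of the economy may cause simultaneous upward jumps of hazard rates and variances. This multiplies the jump kernel of $X$ by the transform of the accompanying jump.

Finally, consider covariance models on $S_d^+$. By Example 2.5, a Wishart process with diffusion parameter $\alpha$ can be driven by a MAP exactly when $A_t-(d-1)\alpha t$ is nondecreasing in the semidefinite order. In particular, a modulated drift must satisfy $b(X_t)\succeq(d-1)\alpha$ for almost every $t$. A shortfall in one regime cannot be offset by larger drifts in other regimes, by jumps, or by local times.

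## Appendix A Additional proofs

*Proof of Lemma 2.3.* Fix $t$ and $x$, and let $g\ge0$. Let $\mu_y=\mathbb E_{x,y}[g(X_t);\,Y_t\in\cdot\,]$. Taking $g=1$ in (2.2) shows that $f_{\psi(t,\theta)}(y)\to1$ as $\theta\to0$ in $C$. Hence the mass of $\mu_y$ does not depend on $y$. Its transform is continuous in $y$, so $\mu_y$ is weakly continuous in $y$ by Lemma 2.1.

Now let $g\in B_b(E)$ and $u\in\mathcal U$, and choose $u_k\in\mathcal U^\circ$ with $u_k\to u$. The function $G=P_t(g\otimes f_u)$ is continuous in $y$, and

$$G(x,y)=\lim_k\Phi^{u_k}_tg(x)\,f_{\psi(t,u_k)}(y).$$

If $G(\cdot,0)\equiv0$, then $G\equiv0$. Otherwise $f_{\psi(t,u_k)}$ converges pointwise to a bounded continuous function $h$ on $D$ with $h(0)=1$ and $h(y+y')=h(y)h(y')$. Thus $h=f_w$ for some $w\in\mathcal U$, and $G=G(\cdot,0)\otimes f_w$. ∎

*Proof of Lemma 4.2.* By Lemma 3.2, applied to a family $\mathbb Q^b$, the triplet of $\langle R_I(\cdot),y\rangle$ is additive and positively homogeneous in $y\in K$. Its drift and diffusion matrix are therefore bounded by a constant times $|y|$, and its Lévy measure is bounded by $|y|\bar\nu$ for a fixed Lévy measure $\bar\nu$.

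On the event $\{\sup_{s\le T}|\lambda^k_s|\le L\}$, the following processes are Lipschitz on $[0,T]$, with constants independent of $k$: the first characteristic of $M^k$, its modified second characteristic, and the integral against its jump compensator of any fixed bounded function vanishing near $0$. On the same event, the compensator of the jumps larger than $r$ is at most $TL\,\bar\nu(|\xi|>r)$ on $[0,T]$. This tends to zero as $r\to\infty$. Tightness follows from [12, Theorem VI.4.18].

For $t>0$ and $0<h<t\wedge1$, the probability that $M^k$ has a jump larger than $\epsilon$ in $(t-h,t+h)$ is at most

$$\mathbb P\Big(\sup_{s\le t+1}|\lambda^k_s|>L\Big)+2hL\,\bar\nu(|\xi|>\epsilon).$$

This event is open in the Skorokhod space, so the supremum of this bound over $k$ also bounds its probability under any limit law. Letting $h\to0$ and then $L\to\infty$ shows that the limit almost surely does not jump at $t$. ∎
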